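\documentclass[11pt]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[labelfont=bf]{caption}

\newcommand{\ve}{\varepsilon}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Simple One-Pass Semi-Streaming PTAS\\ for Tournament Feedback Arc Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baweja, Jia and Woodruff (ITCS, 2022) that the minimum feedback arc set of a tournament can be $(1+\ve)$-approximated in time $\poly(n)2^{\poly(1/\ve)}$, using $p$ passes and $n^{1+1/p}\poly(\log n/\ve)$ space. The proof gives more: one pass and $n\poly(\log n/\ve)$ space suffice. Our algorithm keeps a random projection of each in-neighborhood. It sorts by indegree, moves every vertex once, and reorders blocks of the resulting list by dynamic programming. The analysis uses no earlier approximation scheme. The only outside result it needs is the Johnson--Lindenstrauss tail bound.
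\end{abstract}

\section{Introduction}

A semi-streaming algorithm reads the edges of an $n$-vertex graph in arbitrary order, with memory nearly linear in $n$ \cite{FKMSZ}. For general directed graphs this is very little, since even testing acyclicity in one pass takes $\Omega(n^2)$ bits \cite{CGMV}. Much more is possible for tournaments, in which each pair of vertices is joined by exactly one directed edge.

This paper concerns the Minimum Feedback Arc Set problem on tournaments: order the vertices so that as few edges as possible point backward. Baweja, Jia and Woodruff \cite{BJW} gave a polynomial-time approximation scheme (PTAS) for it that trades passes against space. We give a simpler proof of their theorem, which also removes the trade-off.

\subsection{Applications}

A tournament records the outcomes of all comparisons among $n$ items, and an optimal ordering is a ranking that contradicts the fewest outcomes. This is how the problem arises in rank aggregation \cite{KS} and in learning to rank \cite{Ailon}. A one-pass algorithm can discard each comparison as soon as it has been read.

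We write $O^*(f)$ for $f\cdot\poly(\log n/\ve)$ and assume $n\ge2$ and $0<\ve\le1$. The constants in $O(\cdot)$ are absolute.

\begin{definition}
An \textbf{ordering} of the vertex set $V$ is a bijection $\pi:V\to[n]$. An edge $(u,v)$ is \textbf{backward} if $\pi(u)>\pi(v)$. The \textbf{cost} $C(\pi)$ is the number of backward edges. We fix an ordering $\pi^*$ of minimum cost and put $C^*=C(\pi^*)$.
\end{definition}

\subsection{Contributions and Previous Work}

The problem is NP-hard \cite{Alon,CTY}. Sorting by indegree gives a $5$-approximation \cite{CFR}, and Kenyon-Mathieu and Schudy \cite{KS} found the first PTAS. Ailon \cite{Ailon} adapted their method to the query model. In the streaming model, Chakrabarti et al.\ \cite{CGMV} obtained a one-pass $(1+\ve)$-approximation in exponential time and a multi-pass $3$-approximation in polynomial time. Ghosh and Kuchlous \cite{GK} applied a one-pass decomposition into strong components to the problem, and showed that solving it exactly in one pass takes $\Omega(n^2)$ space. See \cite{GKMM} for a recent account of streaming algorithms for tournaments.

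The closest work is \cite{BJW}. Its main theorem gives a $(1+\ve)$-approximation with constant probability in time $\poly(n)2^{\poly(1/\ve)}$, using either $O(\log n)$ passes and $O^*(n)$ space, or $p$ passes and $O^*(n^{1+1/p})$ space. The proof analyzes a sampled local search that makes many moves in parallel, and then packs several levels of a recursion into each pass. It also relies on two substantial earlier results: Ailon's analysis of that recursion, which builds on \cite{KS}, and the additive approximation scheme of Frieze and Kannan \cite{FK}.

Theorem~\ref{thm:main} achieves the same approximation and time bound with one pass and $O^*(n)$ space, so it implies the theorem of \cite{BJW} for every $p\ge1$. Its proof consists of four short lemmas, and needs no local search, recursion, cut decomposition or linear program. We know of no earlier semi-streaming PTAS with a constant number of passes. Table~\ref{tab:fast} compares the bounds.

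\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
\textbf{Algorithm}&\textbf{Approximation}&\textbf{Time in $n$}&\textbf{Passes}&\textbf{Space}\\\hline
Indegree order \cite{CFR}&$5$&Polynomial&$1$&$O^*(n)$\\
Offline PTAS \cite{KS}&$1+\ve$&Polynomial&$1$&Stores all edges\\
Multi-pass pivoting \cite{CGMV}&$3$&Polynomial&$p$&$O^*(n^{1+1/p})$\\
Sketch and enumerate \cite{CGMV}&$1+\ve$&Exponential&$1$&$O^*(n)$\\
Baweja, Jia, Woodruff \cite{BJW}&$1+\ve$&Polynomial&$p$&$O^*(n^{1+1/p})$\\
Theorem~\ref{thm:main}&$1+\ve$&Polynomial&$1$&$O^*(n)$
\end{tabular}
\caption{Streaming bounds for feedback arc set in tournaments.}
\label{tab:fast}
\end{table}

\subsection{Techniques and Intuition}

During the pass we store the indegree of each vertex and a random projection of its in-neighborhood. Three steps follow.
\begin{enumerate}
\item \emph{Sort by indegree.} The distances of the vertices from their optimal positions now add up to $O(C^*)$.
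\item \emph{Move every vertex once.} Each vertex picks a nearly best position as if all the others stayed put, and we sort by these choices. The result $\tau$ need not be nearly optimal. We show that it can be made so by reordering within consecutive blocks, where the squared sizes of the nontrivial blocks add up to $O(C^*/\ve^2)$. An error of $\ve^3|B|^2$ in each such block $B$ is therefore affordable.
\item \emph{Reorder the blocks.} The cost of a position for $v$ is given by an inner product between the neighborhood of $v$ and an unknown vector describing which vertices precede that position. We know the projection of the first vector. We guess the signs of the projection of the second, which takes only $\poly(1/\ve)$ bits. A shortest path computation selects the blocks and the guesses.
\end{enumerate}

Several ideas are borrowed. The combination of a constant-factor start, single vertex moves and additive approximation on blocks is from \cite{KS}, as are random cuts and the charging of errors to displacement. Karpinski and Schudy \cite{KaS} reposition all vertices against a fixed ordering in related ranking problems. Lemma~\ref{lem:cut} uses a randomly shifted dissection in the manner of Arora \cite{Arora}. Lemma~\ref{lem:block} follows the stage-by-stage argument of Goldreich, Goldwasser and Ron \cite{GGR}, applied to buckets of positions as in \cite{AFK}. We replace their vertex sample by a sign estimator of the kind used in one-bit compressed sensing \cite{PV}. Norm sketches go back to \cite{AMS} and were applied to the cost of an ordering in \cite{CGMV}. What we add is that a single round of moves is enough (Lemma~\ref{lem:structure}), and that the blocks can be reordered from sketches made before the blocks are known (Lemma~\ref{lem:block}).

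\section{Feedback Arc Set for Tournament Graphs}

\subsection{Definitions and Background}

Let $N(v)$ be the set of in-neighbors of $v$, and let $P_\pi(v)$ be the set of vertices before $v$ in $\pi$. For $P\subseteq V$ with indicator vector $\one_P$, put
\[
D(v,P)=|N(v)\sd P|=\|\one_{N(v)}-\one_P\|^2,
\]
where the norm is Euclidean. The number of backward edges at $v$ is $D(v,P_\pi(v))$, so
\begin{equation}\label{eq:cost}
2C(\pi)=\sum_{v}D(v,P_\pi(v)).
\end{equation}
A \emph{sign matrix} has independent uniform entries in $\{\pm1\}$.

\begin{fact}[Achlioptas \cite{Ach}]\label{fact:jl}
If $Q$ is an $m\times n$ sign matrix, $a\in\mathbb R^n$ and $0<\delta<1$, then
\[
\pr\Bigl[\,\bigl|\tfrac1m\|Qa\|^2-\|a\|^2\bigr|>\delta\|a\|^2\Bigr]\le2e^{-m\delta^2/12}.
\]
\end{fact}

Knowing $Q$ and $Q\one_{N(v)}$, we can thus estimate $D(v,P)$ by
\[
D_Q(v,P)=\tfrac1m\|Q\one_{N(v)}-Q\one_P\|^2.
\]

After the pass, the vertices are renamed $1,\dots,n$ in order of nondecreasing indegree. We use these names from now on. The next definition breaks ties between vertices that ask for the same position.

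\begin{definition}
A \textbf{slot} of $v$ is a pair $(i,v)$, where $i\in[n]$ is its \textbf{position}. Slots are ordered by increasing position, and slots of equal position by decreasing vertex name. Choosing one slot for each vertex defines an ordering. The \textbf{home slot} of $v$ is $(v,v)$.
\end{definition}

Let $P_{v,i}$ be the set of vertices before $v$ when $v$ is in slot $(i,v)$ and all others are at home. Thus $P_{v,i}=[i-1]$ for $i\le v$, and $P_{v,i}=[i]\setminus\{v\}$ for $i>v$. Put $f_v(i)=D(v,P_{v,i})$. The triangle inequality gives
\begin{equation}\label{eq:far}
|i-v|=|P_{v,i}\sd P_{v,v}|\le f_v(i)+f_v(v).
\end{equation}

\begin{definition}
A \textbf{block} of an ordering $\tau$ is a nonempty set $B$ of vertices that are consecutive in $\tau$. We write $e(B)$ for the number of backward edges of $\tau$ with exactly one endpoint in $B$. For an ordering $\rho$ of $B$, we write $C_B(\rho)$ for its number of backward edges inside $B$, and we put $C_B^*=\min_\rho C_B(\rho)$.
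\end{definition}

\subsection{Formal Description of Algorithm}

Set
\[
k=\lceil\ve^{-3}\rceil,\qquad m=\bigl\lceil108\,\ve^{-2}\ln\bigl(200\,n^32^{k^5}\bigr)\bigr\rceil.
\]
A \emph{guess} is a table $b=(b_{j,c})_{j,c\in[k]}$ of vectors $b_{j,c}\in\{\pm1\}^{k^3}$, so there are $2^{k^5}$ guesses. Unspecified choices and ties are resolved by a fixed deterministic rule.

\begin{algorithm}[H]
\caption{{\sf SketchAndRank}$(V,\ve)$: The main procedure. A \emph{candidate} is an ordering obtained by splitting $\tau$ into blocks and arranging each block $B$ as {\sf OrderBlock}$(B,b)$, where the guess $b$ may vary from block to block. The last line is a shortest path computation, described in Section~\ref{sec:space}.}
\begin{algorithmic}[1]
\State Draw independent sign matrices $Q_1,Q_2$ of size $m\times n$ and $S_1,\dots,S_k$ of size $k^3\times n$
\State In one pass, compute $|N(v)|$ and $M\one_{N(v)}$ for every $v$ and each of these matrices $M$
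\State Rename the vertices $1,\dots,n$ in order of nondecreasing indegree
\State For every $v$, let $y(v)$ be a position $i\in[n]$ that minimizes $D_{Q_1}(v,P_{v,i})$
\State $\tau\gets$ the ordering defined by the slots $(y(v),v)$
\State \Return a candidate $\pi$ that minimizes $\sum_vD_{Q_2}(v,P_\pi(v))$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\sf OrderBlock}$(B,b)$: Turns a guess $b$ into an ordering of a block $B$ of $\tau$. The vector $a_v$ is unknown, but $S_ja_v$ is computed by linearity from the stored vector $S_j\one_{N(v)}$.}
\begin{algorithmic}[1]
\State Let $P$ be the set of vertices before $B$ in $\tau$, and write $a_v=2\cdot\one_{N(v)}-2\cdot\one_P-\one_B$
\State Split $B$, in the order $\tau$, into consecutive groups $G_1,\dots,G_k$ of size at most $\lceil|B|/k\rceil$
\State For every $j$ and $v\in G_j$, let $\lambda(v)$ be a label $c\in[k]$ that maximizes $\ip{S_ja_v}{b_{j,c}}$
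\State \Return $B$ sorted by label, with ties broken by $\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every tournament and every order of its edges, {\sf SketchAndRank}
\begin{enumerate}[label=\roman*.]
\item returns an ordering of cost at most $(1+O(\ve))C^*$ with probability at least $9/10$, and
\item runs in one pass, in time $\poly(n)2^{O(\ve^{-15})}$, and in $O^*(n)$ bits of space, including random bits and post-processing.
\end{enumerate}
\end{theorem}

Dividing $\ve$ by an absolute constant makes the ratio $1+\ve$.

\subsection{Proof of Correctness}

We must show that some candidate is nearly optimal. Lemmas~\ref{lem:degree} and~\ref{lem:cut} prepare for Lemma~\ref{lem:structure}, which supplies the blocks. Lemma~\ref{lem:block} supplies the guesses.

The first lemma is due to Coppersmith, Fleischer and Rudra \cite{CFR}, and its last step is an inequality of Diaconis and Graham \cite{DG}. We include the proof.

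\begin{lemma}\label{lem:degree}
$\sum_v|\pi^*(v)-v|\le4C^*$, and the identity ordering has cost at most $5C^*$.
\end{lemma}
\begin{proof}
Put $d_v=|N(v)|+1$. Then $|d_v-\pi^*(v)|\le D(v,P_{\pi^*}(v))$, so $\sum_v|d_v-\pi^*(v)|\le2C^*$ by \eqref{eq:cost}. Since $d_1\le\dots\le d_n$, the identity minimizes $\sum_v|d_v-\pi(v)|$ over all orderings $\pi$. Hence also $\sum_v|d_v-v|\le2C^*$, and the first claim follows.

If $u<v$ and $\pi^*(u)>\pi^*(v)$, then either $u<v\le\pi^*(u)$ or $\pi^*(v)<\pi^*(u)<v$. There are at most $\sum_u\max(\pi^*(u)-u,0)$ pairs of the first kind and $\sum_v\max(v-\pi^*(v),0)$ of the second. So the identity and $\pi^*$ disagree on at most $4C^*$ pairs.
\end{proof}

The next lemma is only about intervals of integers. The length $|J|$ of an interval is its number of elements. A partition of $\mathbb Z$ \emph{cuts} $J$ if $J$ meets more than one part.

\begin{lemma}\label{lem:cut}
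Let $\mathcal J$ be a finite family of intervals of total length $W$, no two of which share an endpoint. Let $w(q)$ be the number of them that contain $q$, and let $h(J)=\max_{q\in J}w(q)$. Then $\mathbb Z$ has a partition into intervals $I$ such that
\[
\sum_{I:\,|I|>1}|I|^2\le\frac{2W}{\ve^2}
\qquad\text{and}\qquad
\sum_{J\in\mathcal J\text{ cut}}h(J)\le2\ve W.
\]
\end{lemma}
\begin{proof}
Take a power of two $K\ge\max(1,W/\ve)$ and a uniformly random shift $\theta\in[K]$. For $\ell=1,2,4,\dots,K$, the \emph{cells} of length $\ell$ are the intervals $\theta+t\ell+[\ell]$ with $t\in\mathbb Z$. Call a cell $I$ \emph{heavy} if $|I|=1$ or $h(I)\ge\ve|I|$. Any two cells are nested or disjoint, so the maximal heavy cells partition $\mathbb Z$.

Let $I$ be heavy with $|I|>1$, and put $g=\lceil\ve|I|\rceil\le|I|$. Some $q\in I$ has $w(q)\ge g$. Since endpoints are not shared, $w$ changes by at most $1$ between consecutive integers. Summing over the $g$ points of $I$ nearest to $q$ gives
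\[
\sum_{q'\in I}w(q')\ge g+(g-1)+\dots+1\ge\ve^2|I|^2/2.
\]
As $w$ sums to $W$ over $\mathbb Z$, the first inequality holds for every shift.

Now let $J\in\mathcal J$. Choose $q\in J$ with $w(q)=h(J)\ge1$, and let $\ell$ be the largest power of two with $\ell\le h(J)/\ve$. The cell of length $\ell$ containing $q$ is heavy, so $J$ can be cut only if it is not contained in this cell. That has probability at most $|J|/\ell\le2\ve|J|/h(J)$. The second sum therefore has expectation at most $2\ve W$, and some shift satisfies both inequalities.
\end{proof}

We apply this with one interval per vertex, spanning its home slot, its chosen slot and its optimal slot. Then $w$ bounds the error a vertex makes by assuming that the others stay at home.

\begin{lemma}\label{lem:structure}
Suppose that $f_v(y(v))\le(1+\ve)\min_if_v(i)$ for every $v$. Then $\tau$ can be split into blocks $B$ with $\sum_{B:\,|B|>1}|B|^2=O(C^*/\ve^2)$, such that reordering within these blocks can produce an ordering $\sigma$ with $C(\sigma)\le(1+O(\ve))C^*$.
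\end{lemma}
\begin{proof}
Put $r_v=|\pi^*(v)-v|+|y(v)-v|$. By \eqref{eq:far}, $|y(v)-v|\le3f_v(v)$. By \eqref{eq:cost} and Lemma~\ref{lem:degree},
\[
\sum_vf_v(v)\le10C^*\qquad\text{and}\qquad\sum_vr_v\le34C^*.
\]

\emph{The intervals.} For each $v$, mark the slots $(v,v)$, $(y(v),v)$ and $(\pi^*(v),v)$, which need not be distinct. Number all marked slots $1,2,\dots$ in order, and identify them with their numbers. For each $v$ with $r_v>0$, let $J_v$ be the interval from the first marked slot of $v$ to the last. No two of these intervals share an endpoint.

If $J_v$ contains a slot of $u$, the position of that slot is within $r_v$ of $v$ and within $r_u$ of $u$. Hence $|u-v|\le2\max(r_u,r_v)$. Charge the ordered pair $(u,v)$ to a member with the larger value of $r$. A vertex with value $r\ge1$ is charged at most $2(4r+1)\le10r$ times, and each pair accounts for at most three slots. So $W=\sum_v|J_v|\le30\sum_vr_v=O(C^*)$.

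\emph{The blocks.} Take the partition from Lemma~\ref{lem:cut}, and group the vertices according to the part that contains $(y(v),v)$. This splits $\tau$ into blocks. A part $I$ receives at most $|I|$ vertices, which gives the bound on squared sizes.

\emph{The ordering.} Start from $\pi^*$, with every $v$ in slot $(\pi^*(v),v)$. One at a time, move each $v$ whose interval $J_v$ is cut to $(y(v),v)$, and call the result $\sigma$. Every vertex $v$ now lies in the same part as $(y(v),v)$. So $\sigma$ differs from $\tau$ only within blocks.

Suppose that at some moment $v$ is in the slot $q=(i,v)$. Its set of predecessors differs from $P_{v,i}$ only in vertices $u\ne v$ whose current slot and home slot lie on opposite sides of $q$. Each such $u$ has $q\in J_u$. The number of backward edges at $v$ is therefore within $w(q)$ of $f_v(i)$. It follows that moving $v$ raises the cost by at most
\[
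f_v(y(v))-f_v(\pi^*(v))+2h(J_v)\le\ve f_v(v)+2h(J_v).
\]
Summing over the cut intervals gives $C(\sigma)\le C^*+10\ve C^*+4\ve W=(1+O(\ve))C^*$.
\end{proof}

It remains to show that each block has a good guess.

\begin{lemma}\label{lem:block}
Fix $\tau$ and a block $B$ of size $L$, and let $X_B=\min_bC_B(\textup{\textsf{OrderBlock}}(B,b))-C_B^*$. Over the choice of $S_1,\dots,S_k$,
\[
\ex[X_B]\le\frac{3L^2+8e(B)}{k}.
\]
\end{lemma}
\begin{proof}
Let $v\in B$. For $u\in B$, the entry $a_v(u)$ is $1$ if $u\in N(v)$ and $-1$ otherwise. For $u\notin B$, it is $\pm2$ if the edge between $u$ and $v$ is backward in $\tau$, and $0$ otherwise. Hence
\begin{equation}\label{eq:norm}
\|a_v\|^2\ge L\qquad\text{and}\qquad\sum_{v\in B}\|a_v\|^2=L^2+4e(B).
\end{equation}

\emph{An estimator.} Let $t$ have entries $\pm1$ on $B$ and $0$ elsewhere. Let $s\in\{\pm1\}^n$ be uniform, put $Z=\ip st$, and set $\sgn0=1$. The expectations $\ex[s(u)t(u)\sgn Z]$ for $u\in B$ are equal by symmetry, and they add up to $\ex|Z|$. For $u\notin B$, independence gives $\ex[s(u)\sgn Z]=0$. So with $\mu=\ex|Z|/L$, which depends only on $L$, every vector $a$ satisfies
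\begin{equation}\label{eq:sign}
\ex[\ip sa\sgn Z]=\mu\ip at\qquad\text{and}\qquad\ex[(\ip sa\sgn Z)^2]=\|a\|^2.
\end{equation}
H\"older's inequality gives $L^3=(\ex Z^2)^3\le(\ex|Z|)^2\,\ex Z^4\le3L^2(\ex|Z|)^2$, so $\mu^2\ge1/(3L)$.

\emph{Building the guess.} A labeling $B\to[k]$ orders $B$ by label, with ties broken by $\tau$. To begin, split an optimal ordering of $B$ into $k$ consecutive runs of size at most $\lceil L/k\rceil$, and label each vertex by its run. At most $L^2/(2k)$ pairs share a run, so this labeling costs at most $C_B^*+L^2/(2k)$. In stage $j=1,\dots,k$ we choose $b_{j,1},\dots,b_{j,k}$ as described below, and relabel $G_j$ by the rule in {\sf OrderBlock}. After the last stage the ordering is exactly {\sf OrderBlock}$(B,b)$.

Consider stage $j$. Condition on $S_1,\dots,S_{j-1}$, which determine the current labeling. If $v\in G_j$ receives label $c$, then $u\in B\setminus G_j$ precedes $v$ exactly when $u$ has a label below $c$, or has label $c$ and lies in an earlier group. This condition does not depend on $v$. Let $t_c$ be $1$ on these vertices $u$, $-1$ on the rest of $B$, and $0$ outside $B$. The edge between $v$ and $u\in B\setminus G_j$ is backward exactly when $a_v(u)t_c(u)=-1$. So the number of backward edges between $v$ and $B\setminus G_j$ is
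\begin{equation}\label{eq:linear}
-\tfrac12\ip{a_v}{t_c}+(\text{a term independent of }c).
\end{equation}

Choose $b_{j,c}=\sgn(S_jt_c)$, taking signs coordinatewise. Apply \eqref{eq:sign} to the $k^3$ independent rows of $S_j$. The quantity $Y_{v,c}=\ip{S_ja_v}{b_{j,c}}/(\mu k^3)$ then has mean $\ip{a_v}{t_c}$ and variance at most $3L\|a_v\|^2/k^3$. Put $\delta_v=\max_c|Y_{v,c}-\ip{a_v}{t_c}|$. Bounding $\delta_v^2$ by the sum of the $k$ squared errors and using \eqref{eq:norm}, we get
\[
\ex[\delta_v]\le\sqrt{\ex[\delta_v^2]}\le\sqrt{3L}\,\|a_v\|/k\le2\|a_v\|^2/k.
\]
The new label of $v$ maximizes $Y_{v,c}$, so it maximizes $\ip{a_v}{t_c}$ up to an error of $2\delta_v$. Relabeling $v$ therefore raises \eqref{eq:linear} by at most $\delta_v$. Edges with no endpoint in $G_j$ are unaffected, so stage $j$ raises the cost by at most $\binom{|G_j|}2+\sum_{v\in G_j}\delta_v$.

At most $L^2/(2k)$ pairs share a group. Adding the initial error and the errors of all stages, and using \eqref{eq:norm}, gives
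\[
\ex[X_B]\le\frac{L^2}{2k}+\frac{L^2}{2k}+\frac{2(L^2+4e(B))}{k}.\qedhere
\]
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}i]
Call an estimate $D_Q(v,P)$ \emph{accurate} if it lies within a factor $1\pm\ve/3$ of $D(v,P)$. By Fact~\ref{fact:jl} and the choice of $m$, the estimates for any fixed set of at most $n^32^{k^5}$ pairs $(v,P)$ are all accurate with probability at least $0.99$. Minimizing accurate estimates, or sums of them, loses a factor of at most $(1+\ve/3)/(1-\ve/3)\le1+\ve$. We reveal the matrices in three steps.

First reveal $Q_1$. With probability at least $0.99$, the $n^2$ estimates that determine $y$ are accurate. Lemma~\ref{lem:structure} then applies, and we fix its blocks and its ordering $\sigma$. An edge between different blocks is backward in $\tau$ exactly when it is backward in $\sigma$, so $\sum_Be(B)\le2C(\sigma)=O(C^*)$.

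Next reveal $S_1,\dots,S_k$. Each $X_B$ is nonnegative, and $X_B=0$ if $|B|=1$. Lemmas~\ref{lem:structure} and~\ref{lem:block} give
\[
\ex\Bigl[\sum_BX_B\Bigr]\le\frac1k\sum_{B:\,|B|>1}\bigl(3|B|^2+8e(B)\bigr)=O\Bigl(\frac{C^*}{k\ve^2}\Bigr)=O(\ve C^*).
\]
Using the best guess in each block yields a candidate of cost at most $C(\sigma)+\sum_BX_B$. By Markov's inequality, this is $(1+O(\ve))C^*$ with probability at least $0.95$.

Finally reveal $Q_2$. In any candidate $\pi$, the set $P_\pi(v)$ is determined by $v$, its block, and the guess used for that block. So at most $n^32^{k^5}$ pairs $(v,P_\pi(v))$ occur over all candidates, and they were fixed before $Q_2$ was revealed. With probability at least $0.99$ all their estimates are accurate. By \eqref{eq:cost}, the output then costs at most $1+\ve$ times as much as the best candidate. The three failure probabilities add up to less than $1/10$.
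\end{proof}

\subsection{Number of Passes and Space}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:main}ii]
The matrices have $2m+k^4=O^*(1)$ rows in total and are stored explicitly. When an edge $(u,v)$ arrives, we increment the indegree of $v$ and, for each matrix $M$, add column $u$ of $M$ to the vector kept for $M\one_{N(v)}$. This takes one pass and $O^*(n)$ counters of $O(\log n)$ bits. From these data, computing $\tau$ or running {\sf OrderBlock} once takes $\poly(n,1/\ve)$ time and $O^*(n)$ space.

For the last line of {\sf SketchAndRank}, form an acyclic multigraph on the nodes $0,\dots,n$, with one arc from $i$ to $i'$ for every $i<i'$ and every guess $b$. For such an arc, let $P$ be the first $i$ vertices of $\tau$, let $B$ be the next $i'-i$, and let $\rho=\textsf{OrderBlock}(B,b)$. Give the arc the length
\[
\sum_{v\in B}D_{Q_2}\bigl(v,P\cup P_\rho(v)\bigr),
\]
which is an integer multiple of $1/m$. The paths from $0$ to $n$ describe exactly the candidates, and the length of a path is the quantity to be minimized.

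To find a shortest path, process the nodes from left to right and generate the arcs into each node one at a time. Each node keeps only its distance from $0$ and the last arc $(i,b)$ of a shortest path to it, which takes $O^*(1)$ bits. The output is recovered by following these arcs back from $n$ and rerunning {\sf OrderBlock}. There are at most $n^22^{k^5}$ arcs, so the total time is $\poly(n)2^{O(\ve^{-15})}$ and the total space is $O^*(n)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ach}
D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.}, 66(4):671--687, 2003.

\bibitem{Ailon}
N.~Ailon. An active learning algorithm for ranking from pairwise preferences with an almost optimal query complexity. \emph{J. Mach. Learn. Res.}, 13:137--164, 2012.

\bibitem{Alon}
N.~Alon. Ranking tournaments. \emph{SIAM J. Discrete Math.}, 20(1):137--142, 2006.

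\bibitem{AMS}
N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem{Arora}
S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

\bibitem{AFK}
S.~Arora, A.~Frieze and H.~Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Math. Program.}, 92(1):1--36, 2002.

\bibitem{BJW}
A.~Baweja, J.~Jia and D.~P. Woodruff. An efficient semi-streaming PTAS for tournament feedback arc set with few passes. In \emph{ITCS}, 2022. arXiv:2107.07141.

\bibitem{CGMV}
A.~Chakrabarti, P.~Ghosh, A.~McGregor and S.~Vorotnikova. Vertex ordering problems in directed graph streams. In \emph{SODA}, 2020. arXiv:2105.08215.

\bibitem{CTY}
P.~Charbit, S.~Thomass\'e and A.~Yeo. The minimum feedback arc set problem is NP-hard for tournaments. \emph{Combin. Probab. Comput.}, 16(1):1--4, 2007.

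\bibitem{CFR}
D.~Coppersmith, L.~Fleischer and A.~Rudra. Ordering by weighted number of wins gives a good ranking for weighted tournaments. In \emph{SODA}, 2006.

\bibitem{DG}
P.~Diaconis and R.~L. Graham. Spearman's footrule as a measure of disarray. \emph{J. Roy. Statist. Soc. Ser. B}, 39(2):262--268, 1977.

\bibitem{FKMSZ}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoret. Comput. Sci.}, 348(2--3):207--216, 2005.

\bibitem{FK}
A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2):175--220, 1999.

\bibitem{GK}
P.~Ghosh and S.~Kuchlous. New algorithms and lower bounds for streaming tournaments. In \emph{ESA}, 2024. arXiv:2405.05952.

\bibitem{GKMM}
P.~Ghosh, S.~Kuchlous, S.~Mehra and S.~Mukhopadhyay. The power of the score sequence of a tournament. arXiv:2607.15260, 2026.

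\bibitem{GGR}
O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4):653--750, 1998.

\bibitem{KaS}
M.~Karpinski and W.~Schudy. Approximation schemes for the betweenness problem in tournaments and related ranking problems. In \emph{APPROX}, 2011. arXiv:0911.2214.

\bibitem{KS}
C.~Kenyon-Mathieu and W.~Schudy. How to rank with few errors. In \emph{STOC}, 2007.

\bibitem{PV}
Y.~Plan and R.~Vershynin. Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. \emph{IEEE Trans. Inform. Theory}, 59(1):482--494, 2013.

\end{thebibliography}

\end{document}
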